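\documentclass[twocolumn,amssymb,nobibnotes,aps,prd]{revtex4}
\usepackage{amsmath}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\RE}{\mathrm{Re}\,}

\begin{document}
\title{Finite blue-detuning threshold and short-pulse restoration of red-blue symmetry in matter-wave superradiance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show theoretically that the suppression of matter-wave superradiance by blue-detuned light can be overcome without lowering the condensate density. The suppression is attributed to light-assisted collisions followed by radiation trapping, and the existing rate equation has no threshold at all once trapping is strong. We follow the buildup of the trapped light in time and treat its scattering as recoil kicks. In this model short pulses restore the red-blue symmetry, with an explicit error bound. For perfect trapping the peak gain exponent grows as the square root of the pump rate, and we obtain the exact coefficient in both the Kapitza-Dirac and Bragg limits. In both limits perfect trapping is the worst case, so the threshold is finite however long the light is trapped. With strong pumping, growth ends at a time that is independent of the pump power.
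\end{abstract}
\maketitle

Matter-wave superradiance occurs when light scattered along an elongated Bose-Einstein Condensate (BEC) interferes with an off-resonant pump and amplifies the density grating that scattered it \cite{inouye}. It has a weak-pump (Bragg) regime and a strong-pump (Kapitza-Dirac) regime \cite{schneble,piovella,zobay}. Deng et al.\ \cite{deng} discovered that the process is strongly suppressed in a dense BEC when the pump is blue detuned. They found that the red-blue symmetry returns as the gas is diluted, and proposed an explanation based on the dipole potential of the generated field.

The explanation now accepted is due to Kampel et al.\ \cite{kampel}. Blue-detuned light excites close pairs of atoms to repulsive molecular states \cite{burnett}. The pairs emit resonant photons, which are trapped in the cloud and scatter many times. Let $R$ be the single-atom Rayleigh scattering rate, $b$ the effective optical depth, $\chi nR$ the collision rate per atom at density $n$, $f$ the fraction of collisions that give a resonant photon, and $\bar n$ the mean number of times that this photon scatters. Their rate equation gives the threshold ratio
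\begin{equation}
\frac{R_{\rm blue}}{R_{\rm red}}=\left[1-\frac{\chi n(1+f\bar n)}{b-1}\right]^{-1}.\label{kampel}
\end{equation}
For large $\bar n$ this diverges, and no pump would then be strong enough. Luo et al.\ \cite{luo} confirmed the mechanism, identified the momentum spread of the gas as the essential damage, and described it by an empirical line broadening. However, Eq.~(\ref{kampel}) assumes that the trapped light is in a steady state and that an atom is lost once it has scattered a trapped photon. Both assumptions fail for strong pulses. The trapped light takes time to accumulate, and a kicked atom stays in the grating until it has moved by a fraction of a period.

In this Letter we remove both assumptions. We prove that short pulses restore the symmetry at full density, and we replace the divergence of Eq.~(\ref{kampel}) by a finite threshold whose worst-case value we determine. The microscopic mechanism is that of Refs.~\cite{kampel,luo}. Grating equations for thermal and diffusing gases are also known from the collective atomic recoil laser \cite{moore,robb}. To our knowledge, the consequences of the time-dependent heating derived here are new. They are statements about the model defined next, and we report no measurements or simulations.

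We consider a rectangular pump pulse applied at $t=0$ along the short axis of a BEC at rest, as in Ref.~\cite{deng}. The grating wave number is $q=\sqrt2k$, and its recoil frequency is $\Omega=\hbar q^2/2M$. Like the threshold model of Ref.~\cite{kampel}, we keep one end-fire mode with gain $G=bR$, use spatially uniform rates, and neglect mean-field shifts, refraction, and depletion by superradiance itself. Atoms are removed at a rate $\ell$, equal to $R$ for red and $(1+\chi n)R$ for blue detuning. A pump-independent loss may be added to $\ell$.

Resonant photons are created at a rate $\kappa R$ per atom, where $\kappa=\chi nf$. Each scatters at the spontaneous emission rate $\Gamma$ until it escapes. Let $S(t)$ be the probability that it is still trapped at age $t$, so that $\bar n=\Gamma\int_0^\infty S\,dt$. We allow any nonincreasing $S$ with $0\le S\le1$, and call $S=1$ perfect trapping. The kick rate and the mean number of kicks per atom are
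\begin{align}
\gamma(t)&=\kappa\Gamma R\int_0^tS(t')\,dt',\nonumber\\
D(t)&=\int_0^t\gamma(t')\,dt'\le\tfrac12\kappa\Gamma Rt^2.\label{dose}
\end{align}
For red detuning $\gamma=0$. The kicks are independent Poisson events, and each transfers the sum of two independent isotropic momenta of size $\hbar k$.

Let $\rho(t)$ be the grating amplitude $\langle e^{-i{\bf q}\cdot{\bf x}}\rangle$. The end-fire field follows $\rho$ adiabatically and produces the potential $(i\hbar G/2)\rho\,e^{i{\bf q}\cdot{\bf x}}+{\rm h.c.}$ \cite{piovella}. For given kicks ${\bf p}_j$ at times $t_j$, the unperturbed displacement between $t-\tau$ and $t$ is
\[
\Delta{\bf x}=\frac1M\Big[{\bf p}\tau+\sum_{t_j<t}{\bf p}_j\min(\tau,t-t_j)\Big],
\]
where ${\bf p}$ is the initial momentum. The Baker-Hausdorff formula gives
\[
[e^{-i{\bf q}\cdot{\bf x}(t)},e^{i{\bf q}\cdot{\bf x}(t-\tau)}]=-2i\sin(\Omega\tau)\,e^{-i{\bf q}\cdot\Delta{\bf x}}.
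\]
We seed the recoil mode, normalize to $\rho(0)=1$, and average the linear response over kicks and losses. The result is
\begin{align}
\rho(t)={}&e^{-i\Omega t}\Phi(t,t)\nonumber\\
&-iG\int_0^t\sin(\Omega\tau)\Phi(t,\tau)\rho(t-\tau)\,d\tau,\label{volt}
\end{align}
where
\[
\ln\Phi=-\ell t-\int_0^t\!\gamma(t')\big[1-\phi\big(\min(\tau,t-t')\big)\big]dt'
\]
and $\phi(\tau)=\sin^2(\sqrt2\Omega\tau)/(2\Omega^2\tau^2)$. Equation (\ref{volt}) is exact within the model for every $G/\Omega$. We will use the elementary bounds
\begin{equation}
\tfrac14\min(1,2\Omega^2\tau^2)\le1-\phi\le\min(1,\tfrac23\Omega^2\tau^2).\label{phi}
\end{equation}

The gain exponent of the end-fire intensity is $\GG(t)=\ln|\rho(t)|^2$, and $\GG_{\max}$ is its supremum over all pulse lengths. Superradiance becomes visible when $\GG$ reaches a value $\GG_*$ of the order of the logarithm of the atom number. Two combinations of parameters control the outcome:
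\[
t_0=\sqrt{\frac{b}{\kappa\Gamma\Omega}},\qquad g=b\sqrt{\frac{R}{\kappa\Gamma}}.
\]
We state four results and then derive them.

(i) \emph{Short pulses restore the symmetry.} Let $\lambda_0=a-i\omega$, with $a>0$, solve $\lambda_0^2=-\Omega^2-iG\Omega$. Without kicks or losses, $\rho=X_0e^{\lambda_0t}+Y_0e^{-\lambda_0t}$, where $X_0,Y_0=(1\mp i\Omega/\lambda_0)/2$. Define
\begin{equation}
\eta=\ell t+D(t)\min\Big(1,\frac{4\Omega^2}{a^2}\Big)\le\ell t+4.5\,\frac{t^2}{t_0^2}.\label{eta}
\end{equation}
If $\eta\le1/100$, then for either detuning and every $S$,
\begin{gather}
\rho(t)=X_0(1+z_1)e^{\lambda_0t+z_2}+Y_0e^{-\lambda_0t},\label{short}\\
|z_1|\le20\eta,\qquad|z_2|\le13\eta\,at.\nonumber
\end{gather}
At a fixed ideal gain $2at=\GG_*\ge2$, the ratio of the blue and red gratings therefore tends to one as $\eta\to0$. For $b\gg(1+\chi n)\GG_*$, $\eta$ is small in the window
\begin{equation}
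(1+\chi n)\GG_*^2/(b\Omega)\ll t\ll t_0.\label{window}
\end{equation}
This window does not involve $\bar n$.

(ii) \emph{The blue gain obeys a square-root law.} For every $G/\Omega$,
\begin{equation}
g/26-2.3\le\GG_{\max}\le113g+1.4.\label{both}
\end{equation}
The upper bound is for perfect trapping. The lower bound holds for every $S$, provided that $\ell t_*\le1/200$, where $t_*=\max(1,a/2\Omega)/(10\sqrt{\kappa\Gamma R})$. At given $g$ this condition is met once $b$ is large enough. The constants in Eq.~(\ref{both}) are crude, and the next two results give the sharp ones.

(iii) \emph{Kapitza-Dirac limit.} Let $\sigma^2(t)=\frac43\Omega^2D(t)$ be the Doppler variance. Let $F(v)=e^{-v^2}\int_0^ve^{y^2}dy$ be Dawson's integral, whose maximum $F(v_0)=0.5410$ lies at $v_0=0.9241$. Put $s_c=\sqrt\pi v_0e^{-v_0^2}=0.697$, and define $t_c$ by $\sigma^2(t_c)=s_cG\Omega$, that is,
\begin{equation}
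\kappa\Gamma\int_0^{t_c}(t_c-t)S(t)\,dt=\frac{3s_cb}{4\Omega}.\label{tc}
\end{equation}
This time is independent of the pump power, and equals $1.02\,t_0$ for perfect trapping. For $t<t_c$ the equation
\begin{equation}
1=-iG\Omega\int_0^\infty\tau e^{-\sigma^2(t)\tau^2/2-\lambda\tau}d\tau\label{disp}
\end{equation}
has exactly one root $\lambda(t)$ with $\RE\lambda>0$, and for later times it has none. If $G/\Omega\to\infty$, $\sqrt{G\Omega}\,t_c\to\infty$ and $\ell t_c\to0$, then
\begin{equation}
\GG_{\max}\simeq2\int_0^{t_c}\!\RE\lambda\,dt\ge\sqrt3F(v_0)\,g=0.937\,g.\label{kd}
\end{equation}
Here $\simeq$ means that the ratio tends to one, and the inequality is an equality for perfect trapping. In this limit the pump rate
\begin{equation}
R_{\rm blue}=1.14\,\kappa\Gamma\,(\GG_*/b)^2\label{thr}
\end{equation}
therefore suffices for every $S$, and it is the threshold for $S=1$.

(iv) \emph{Bragg limit.} If $\Omega\to\infty$ with the other rates fixed, then
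\begin{equation}
\GG(t)=G\int_0^tP\,dt'+2\ln P(t),\quad P=e^{-\ell t-D(t)}.\label{bragg}
\end{equation}
If next $g\to\infty$ and $\ell/\sqrt{\kappa\Gamma R}\to0$, then $\GG_{\max}\simeq\sqrt{\pi/2}\,g=1.253\,g$ for perfect trapping, and $\GG_{\max}$ is at least this large for every $S$. The coefficient in Eq.~(\ref{thr}) becomes $2/\pi$.

To derive (i), note that $2a\omega=G\Omega$, $\omega^2=a^2+\Omega^2$, $1/2\le|X_0|\le1$ and $|Y_0|\le|X_0|$. The first two relations give $G\min(1,4\Omega^2/a^2)\le4\sqrt5\,\Omega$, which proves the inequality in Eq.~(\ref{eta}). They also give $Rt=2at\,\omega/(b\Omega)$, from which Eq.~(\ref{window}) follows. Write $\rho=U+w$, where $U$ is the right side of Eq.~(\ref{volt}) with $\Phi$ replaced by 1. Then $\ddot U=\lambda_0^2U-iG\Omega w$. The combinations $X,Y=(U\pm\dot U/\lambda_0)/2$ start at $X_0,Y_0$ and obey
\[
\dot X=\lambda_0X-i\nu w,\qquad\dot Y=-\lambda_0Y+i\nu w,
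\]
where $\nu=G\Omega/2\lambda_0$ and $|\nu|\le a$.

Set $\theta=13\eta\le0.13$, with $\eta$ evaluated at the end of the pulse, and $a'=(1-\theta)a$. Initially $w=0$. As long as $|w|\le\theta|X|$, we have
\begin{gather}
|\dot X/X-\lambda_0|\le\theta a,\qquad|X(t-\tau)|\le|X(t)|e^{-a'\tau},\nonumber\\
|Y-Y_0e^{-\lambda_0t}|\le\theta|X|/(2-\theta),\label{boot}
\end{gather}
and hence $|\rho|\le2.2|X|$. Equation (\ref{phi}) gives
\[
1-\Phi(t,\tau)\le\ell t+D(t)\min(1,\tfrac23\Omega^2\tau^2).
\]
Since $|\sin\Omega\tau|\le\min(1,\Omega\tau)$ and $G\min(1,\Omega/a)\le2\sqrt2a$,
\[
G\int_0^\infty|\sin\Omega\tau|\,\tau^me^{-a'\tau}d\tau\le\frac{2\sqrt2\,(m+1)!}{a^m(1-\theta)^{m+2}}.
\]
The cases $m=0$ and $m=2$ bound the integral term of $w$ by $2.2\cdot2\sqrt2\,(1-\theta)^{-4}\eta|X|<10.9\,\eta|X|$. Its seed term is at most $2\eta|X|$, because $1\le2|X|e^{-a't}$ and $t^2e^{-a't}\le1/a^2$. Thus $|w|\le12.9\,\eta|X|<\theta|X|$, and by continuity Eq.~(\ref{boot}) holds throughout the pulse. This gives Eq.~(\ref{short}).

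For the lower bound in (ii), we have $\eta(t_*)\le1/100$. The inequality $a\max(1,a/2\Omega)\ge G/(2\sqrt5)$ gives $at_*\ge g/(20\sqrt5)$. If $at_*\ge1$, Eq.~(\ref{short}) yields $|\rho(t_*)|\ge0.32\,e^{0.87at_*}$, which proves the bound. If $at_*<1$, the bound is negative and follows from $\GG(0)=0$.

For the upper bound, suppose that a nonincreasing rate $\mu(t)>0$ satisfies
\begin{equation}
G\int_0^t|\sin\Omega\tau|\,\Phi(t,\tau)e^{-\mu(t)\tau}d\tau\le\tfrac12\label{half}
\end{equation}
for all $t\ge t_2$. By Eq.~(\ref{volt}), the function $y=|\rho|\exp(-\int_0^t\mu\,dt')$ then obeys $y(t)\le1+\frac12\max_{t'\le t}y(t')$ for $t\ge t_2$. Therefore
\begin{equation}
\sup_t y\le\max\Big(2,\max_{t\le t_2}y\Big).\label{weight}
\end{equation}
Kicks before $t/2$ have $\min(\tau,t-t')\ge\tau/2$. Equation (\ref{phi}) therefore gives $\Phi\le e^{-2H\Omega^2\tau^2}+e^{-H}$, where $H(t)=D(t/2)/16$. The left side of Eq.~(\ref{half}) is consequently at most
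\begin{equation}
\min\left(\frac{G\Omega}{\mu^2},\ \frac{G}{4H\Omega}+\frac{Ge^{-H}}{\mu}\right).\label{tail}
\end{equation}
For perfect trapping $H=\kappa\Gamma Rt^2/128$. Take $\mu=4Ge^{-H}$, and add $\sqrt{2G\Omega}$ to it while $H<G/\Omega$. Then Eq.~(\ref{half}) holds with $t_2=0$, and $\int_0^\infty\mu\,dt=(16+16\sqrt{2\pi})g<56.2\,g$. This completes (ii).

We derive (iii) in units with $G\Omega=1$, so that $\Omega\to0$ and $t_c\to\infty$. We first locate the roots of Eq.~(\ref{disp}) by the Nyquist-Penrose argument \cite{penrose}. Define
\[
I_m(\zeta)=\int_0^\infty y^me^{-y^2/2-\zeta y}dy.
\]
With $\lambda=\sigma\zeta$, Eq.~(\ref{disp}) reads $I_1(\zeta)=i\sigma^2$. The function $I_1$ vanishes at infinity in the right half plane. On the boundary $\zeta=-i\sqrt2v$,
\begin{align*}
I_0&=\sqrt{\pi/2}\,e^{-v^2}+i\sqrt2F(v),\\
I_1&=F'(v)+i\sqrt\pi\,ve^{-v^2}.
\end{align*}
From $F'=1-2vF$ we find $F''=-2F<0$ at any positive zero of $F'$, so $v_0$ is the only one. The boundary curve of $I_1$ thus crosses the positive imaginary axis exactly once, transversally, at $is_c$. By the argument principle there is one simple root for $\sigma^2<s_c$ and none for $\sigma^2>s_c$. The root starts at $\lambda=e^{-i\pi/4}$ and leaves the half plane at $\zeta=-i\sqrt2v_0$.

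The growth rate decreases as the gas is heated. Indeed, $I_m'=-I_{m+1}$ and $I_{m+1}+\zeta I_m=mI_{m-1}$ give $d\lambda/d\sigma=-I_3/I_2$. For $J_m=\RE(I_mI_{m-1}^*)/(m-1)!$, the same recurrence gives
\[
J_m-J_{m+1}=|I_m|^2\,\RE\zeta/m!\ge0,
\]
and $I_m$, $I_{m+1}$ cannot both vanish. Moreover $J_m\to0$, since $I_m(0)I_{m-1}(0)=\sqrt{\pi/2}\,(m-1)!$ and $I_m(\RE\zeta)/I_m(0)\to0$. Hence $J_3>0$ and $d\,\RE\lambda/d\sigma<0$. By Eq.~(\ref{dose}), perfect trapping therefore minimizes the integral in Eq.~(\ref{kd}).

That minimum has a closed form. Integration by parts along the root gives
\[
\int\lambda\,d\sigma=\tfrac12\int\zeta\,d(\sigma^2)=\tfrac12\big[\zeta\sigma^2-iI_0(\zeta)\big].
\]
The bracket vanishes at $\sigma=0$, and $\zeta\sigma^2$ is imaginary at $\sigma^2=s_c$. Hence $\int\RE\lambda\,d\sigma=F(v_0)/\sqrt2$, which is $G\Omega F(v_0)/\sqrt2$ in ordinary units. For perfect trapping $\sigma=\Omega t\sqrt{2\kappa\Gamma R/3}$, and the right side of Eq.~(\ref{kd}) follows.

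It remains to show that $\rho$ grows at the instantaneous rate $\lambda$, which we do by the method of frozen coefficients. Put $x=t/t_c$ and $s(x)=\sigma^2(t)$. Because $\gamma$ is concave and nondecreasing, $s$ is convex, with $s(0)=0$, $s(1)=s_c$, and $s(x)\le s_cx^2$ for $x\ge1$. These profiles form a compact family on $0\le x\le62$. By passing to uniformly convergent subsequences, we may treat $s$ as fixed.

The kernel $-iG\sin(\Omega\tau)\Phi(t,\tau)$ is bounded in modulus by $\tau$. For bounded $\tau$ it approaches
\[
K_x(\tau)=-i\tau e^{-s(x)\tau^2/2}
\]
uniformly in $\tau\le t\le62t_c$. This follows from $1-\phi=\frac23\Omega^2\tau^2[1+O(\Omega^2\tau^2)]$, from $\ell t_c\to0$, and from the slow variation of $\sigma^2$. Fix a constant $\mu>0$ and define
\[
\NN(t)=\max_{t'\le t}|\rho(t')|e^{\mu(t-t')}.
\]
Let $h_x(\tau)$ be any family of kernels that is continuous in $x$ in the norm $\int_0^\infty|h|e^{-\mu\tau}d\tau$. Convolving Eq.~(\ref{volt}) with $h_x$ gives, at $x=t/t_c$,
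\begin{equation}
\big[(1+h_x*)(1-K_x*)\rho\big](t)=O(e^{\mu t})+o(1)\NN(t).\label{freeze}
\end{equation}
The first term comes from the seed. The second arises because long delays contribute uniformly little in the weighted norm, while for bounded delays the kernel may be replaced by $K_x$.

We choose $h_x$ by the Paley-Wiener theorem \cite{gls}. It states that if $h$ has finite norm and the Laplace transform $1+\hat h(\xi)$ has no zero in $\RE\xi\ge\mu$, then $1+h*$ has an inverse of the same form. The inverse depends continuously on $h$. Write $d_x(\xi)=1-\hat K_x(\xi)$, whose zeros are the roots of Eq.~(\ref{disp}), and fix $x_1<1$.

For $x\le x_1$, take $\mu<\RE\lambda(x_1)$. The function $d_x(\xi)/(\xi-\lambda)$ is the transform of $\int_0^\infty K_x(\tau+\tau')e^{-\lambda\tau'}d\tau'$, which has finite norm. The theorem therefore applies to $\xi d_x(\xi)/(\xi-\lambda)$. Using its inverse in Eq.~(\ref{freeze}) gives, for $Z=\int_0^t\rho\,dt'$,
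\begin{equation}
\rho=\dot Z=\lambda Z+O(e^{\mu t})+o(1)\NN.\label{ode}
\end{equation}
On any fixed time interval $\rho$ converges to $\cosh(e^{-i\pi/4}t)$. We can thus choose a fixed starting time at which $\NN\le2|Z|$ and $|Z|e^{-\mu t}$ is as large as we wish.

Let $\Lambda=\max|\lambda|\ge1$, and choose any positive $\beta<\min[1,\RE\lambda(x_1)-\mu]$. Suppose that $\NN\le(\Lambda+2)|Z|$ and that $|Z|e^{-\mu t}$ exceeds half its starting value. Then Eq.~(\ref{ode}) gives $|\dot Z/Z-\lambda|\le\beta$. It follows that $|Z|e^{-\mu t}$ increases and that $\NN\le(\Lambda+1)|Z|$, so both conditions persist. Since $\beta$ is arbitrary and $|\rho/Z|$ is bounded above and below,
\begin{equation}
\GG(t)=2\int_0^t\RE\lambda\,dt'+o(t_c),\qquad t\le x_1t_c.\label{wkb}
\end{equation}

For $x_1\le x\le62$, take instead $\mu>\RE\lambda(x_1)$. Now $d_x$ itself can be inverted, and Eq.~(\ref{freeze}) gives $\rho=O(e^{\mu t})+o(1)\NN$. Hence $|\rho(t)|\le Ce^{\mu t}\max_{t'\le x_1t_c}|\rho(t')|$ with a constant $C$.

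Beyond $t_2=62t_c$, convexity gives $H(t)\ge(G/\Omega)\,t/t_2$. We apply Eqs.~(\ref{weight}) and (\ref{tail}), with the constant rate $\mu$ before $t_2$ and the smaller rate $4Ge^{-H}$ afterwards. The integral of the latter is at most $4\Omega t_2e^{-G/\Omega}=o(t_c)$. All growth after $x_1t_c$ thus adds at most $124\mu t_c+o(t_c)$ to $\GG$. The integral in Eq.~(\ref{kd}) is of order $t_c$, since $s(x)\le s_cx$ for $x\le1$. Letting $x_1\to1$ and $\mu\to0$ completes (iii).

For (iv), the envelope $A=e^{i\Omega t}\rho$ satisfies
\[
A=\Phi(t,t)+\frac G2\int_0^t(1-e^{2i\Omega\tau})\Phi(t,\tau)A(t-\tau)\,d\tau.
\]
Because $\int_0^\infty\phi\,d\tau=O(1/\Omega)$, we have
\[
0\le\Phi(t,\tau)-P(t)\le D(t)\phi(\tau)+O(1/\Omega)
\]
on bounded time intervals. The function $P\exp(\frac G2\int_0^tP\,dt')$ therefore solves the envelope equation up to $O(1/\Omega)$, the oscillating term being integrated by parts. The kernel is bounded by $G$, so Gronwall's inequality gives Eq.~(\ref{bragg}). By Eq.~(\ref{dose}), $P\ge e^{-\ell t-\kappa\Gamma Rt^2/2}$, with equality for $S=1$. The Gaussian integral then gives $\sqrt{\pi/2}\,g$.

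This limit also contains the earlier theory. The recoil-mode population is proportional to $|\rho|^2/P$, and its initial growth rate is $G-\ell-\gamma$. Inserting the steady-state value $\gamma=\kappa\bar nR$ and a pump-independent loss, and requiring this rate to vanish, reproduces Eq.~(\ref{kampel}).

The restoration of symmetry does not rely on the single-mode approximation. To include propagation, let $\rho$ depend on position and replace $b$ by a bounded optical propagation operator of norm $b$, the same for both detunings. Let the rates vary in space within the bounds used above, and neglect atomic motion on the scale of the cloud. With $y^2=G\Omega t^2$, Eq.~(\ref{phi}) gives
\[
1-\Phi\le\eta_1=\ell t+y^2t^2/(3t_0^2).
\]
The $m$th term in the iteration of Eq.~(\ref{volt}) has norm at most $y^{2m}/(2m)!$ and contains $m+1$ factors of $\Phi$. For a seed of unit norm, $\rho$ therefore differs from the solution with $\Phi=1$ by at most $\eta_1(\cosh y+\frac y2\sinh y)$. At fixed $y$ this vanishes for both detunings when $(1+\chi n)/(b\Omega)\ll t\ll t_0$.

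To estimate the scales, take $^{87}$Rb, with $\Gamma=3.8\times10^7$~s$^{-1}$ and $\Omega=4.7\times10^4$~s$^{-1}$. We use the illustrative values $b=400$, $\chi n=0.5$, $\kappa=0.2$ and $\GG_*=10$, which are not a fit. Perfect trapping then gives $t_c\approx34~\mu$s and $R_{\rm blue}\approx5\times10^3$~s$^{-1}$. Here $G/\Omega\approx46$, $\sqrt{G\Omega}\,t_c\approx11$ and $\ell t_c\approx0.3$, so the limits in (iii) are only moderately well satisfied. The 56~mW/cm$^2$, 3~GHz pulses of Ref.~\cite{deng} correspond to $R<700$~s$^{-1}$, and their null result is compatible with this estimate. Collective scattering has been seen with blue-detuned 3~$\mu$s pulses in $^7$Li \cite{dimitrova}, although that experiment was not a test of the asymmetry. A direct test would measure the end-fire light from a dense, blue-pumped BEC below saturation. Its growth should end at the same time $t_c$ for all strong pumps, and the logarithm of its peak amplification should rise as $\sqrt R$.

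In conclusion, we have shown that light-assisted collisions and radiation trapping raise the blue-detuned threshold of matter-wave superradiance but cannot make it infinite, provided that direct losses are small. For perfect trapping the peak gain exponent is $b\sqrt{R/\kappa\Gamma}$ times a coefficient equal to $1.253$ in the Bragg limit and $0.937$ in the Kapitza-Dirac limit. Pulses in the window (\ref{window}) restore the red-blue symmetry without any dilution of the gas. We have not found the sharp coefficient at intermediate $G/\Omega$. We have also assumed, as in Ref.~\cite{kampel}, that trapped light acts through independent scattering events at the rate $\Gamma$, which is only approximate at the highest condensate densities. Since Eqs.~(\ref{tc}) and (\ref{kd}) involve the trapped light only through $\kappa\Gamma S(t)$, the proposed measurement would test that assumption as well.

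\end{document}
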